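\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\relind}{rel-ind}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\C\ell}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
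\newcommand{\KKR}{K\!K\!R}
\newcommand{\DK}{D\!K}
\newcommand{\class}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ext}{{\textstyle\bigwedge^{\!*}}}
\newcommand{\eps}{\varepsilon}

\title{The Robbin--Salamon theorem for Wahl-continuous paths\\ on real Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study paths of Clifford anti-linear skew-adjoint Fredholm operators on Real Hilbert $C^*$-modules. Every Wahl-continuous path with invertible endpoints becomes a norm-continuous path of compact perturbations of a single operator, once we add a constant invertible summand and conjugate by a strongly continuous path of unitaries. After these two operations the Robbin--Salamon theorem holds with no further hypothesis, and neither operation can be omitted.

For the unmodified path we prove the Robbin--Salamon theorem under a condition that allows varying domains and essential spectrum. It covers all paths with $C^1$ resolvents (Lipschitz resolvents on Hilbert spaces), for coupling constants above a sharp threshold. H\"older-continuous resolvents do not suffice, even if they are compact and the domain is constant. Hence the hypotheses of the recent theorem of Bourne, Carey, van den Dungen and Rennie need a correction. We also answer their question on trivialising families for Riesz-continuous paths.
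\end{abstract}

{\small Keywords: spectral flow, Fredholm index, Hilbert $C^*$-modules, Wahl topology, Kasparov product}

\tableofcontents

\section{Introduction}

Atiyah, Patodi and Singer \cite{APS} observed that the index of $\partial_t+D_t$ is the spectral flow of the self-adjoint path $\{D_t\}$. Robbin and Salamon \cite{RS} proved this for abstract operators with a common domain and compact resolvents. Keeping these two assumptions, later work extended the equality to complex Hilbert $C^*$-modules \cite{Wahl,vdD19,vdD24}, identified it with a Kasparov product \cite{KL,vdD19}, and carried it over to real Hilbert spaces \cite{BCLR}.

Bourne, Carey, van den Dungen and Rennie \cite{BCDR} recently defined an index and a spectral flow, with values in Van Daele $K$-theory, for $\Cl_{r,s}$-anti-linear skew-adjoint Fredholm operators on a Real Hilbert $C^*$-module $X_A$. Their spectral flow exists for every Wahl-continuous path $T=\{T_t\}_{t\in[0,1]}$ with invertible endpoints. Extend the path to $\R$ by constants, write $\partial=\partial_t$, and consider on $L^2(\R,X)\otimes\C^2$ the operator
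\[
 L_T:=T_\bullet\otimes\sigma_1+\partial\otimes\sigma_3,\qquad \Dom L_T:=\Dom T_\bullet\cap\Dom\partial ,
\]
which they denote by $(T_\bullet+\partial)_+$. Their Robbin--Salamon theorem \cite[Theorem 9.5]{BCDR} is the formula
\begin{equation}\label{eq:RS}
 \mathcal M^{\DK}_{1,1}\big(\Sf_{r,s+1}(T)\big)=\Index_{r+1,s+2}(L_T)\in\DK(A\otimes\Cl_{r+1,s+2}),
\end{equation}
where $\mathcal M^{\DK}_{1,1}$ is the Clifford stability isomorphism. It is stated for paths with a common domain and compact, norm-continuous resolvents \cite[Assumption 9.2]{BCDR}. Their expression for the spectral flow as a sum of relative indices \cite[Theorem 8.11]{BCDR} also has an extra hypothesis, the existence of locally trivialising families.

The purpose of this paper is to find out what is true for an arbitrary Wahl-continuous path. The results are as follows.

\paragraph{A normal form}
In Theorem \ref{thm:normal} we show that for every Wahl-continuous path with invertible endpoints there are a constant invertible operator $G$ and a strongly continuous path of unitaries $U_t$ such that
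\[
 U_t(T_t\oplus G)U_t^*=(T_0\oplus G)+K_t ,
\]
where $K_t$ is compact and norm-continuous in $t$. The closest earlier results that we know are those of Prokhorova \cite{Pro}, and the work of Ivanov described there. They make gap-continuous families with compact resolvents Riesz-continuous by a change of trivialisation of a Hilbert bundle. Our proof uses an unbounded version of the absorption argument of Voiculescu, Arveson and Kasparov \cite{Arv,Kas1}.

\paragraph{Analytic spectral flow}
It follows that the spectral flow of any such path is a single relative index (Corollary \ref{cor:relind}). We also show that a Riesz-continuous path has a compact trivialising family on all of $[0,1]$, with no stabilisation (Theorem \ref{thm:triv}). This answers the question in \cite[Remark 8.13]{BCDR}. For gap-continuous paths, even local trivialising families can fail to exist (Example \ref{ex:sphere}).

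\paragraph{`Index = spectral flow'}
We prove \eqref{eq:RS} for all \emph{tame} paths (Theorem \ref{thm:tame}). Roughly, these are the paths with a differentiable approximate parametrix whose derivative is not too large modulo compact operators. Together with the normal form, this gives a Robbin--Salamon theorem for \emph{every} Wahl-continuous path with invertible endpoints, in which $T$ is replaced by $T\oplus G$ and $\partial$ by the connection $U^*\partial U$ (Theorem \ref{thm:main}).

Many paths need no such modification (Theorem \ref{thm:classes}). If the resolvent is $C^1$, or if $X$ is a Hilbert space and the resolvent is Lipschitz, then \eqref{eq:RS} holds for $\lambda T$ whenever $\lambda>v(T)/2$. Here $v(T)<\infty$ is the speed of $T_t^{-1}$ modulo compact operators. There is no assumption on the domains and no compactness assumption. For compact $C^1$ resolvents, $v(T)=0$.

Some cases beyond the classical hypotheses have been treated on Hilbert spaces. Salamon and Wehrheim \cite[Appendix A]{SW} allow varying domains that are identified by a differentiable family of isomorphisms. In the presence of essential spectrum, Abbondandolo and Majer \cite{AM} showed that index and spectral flow can differ, and Schulz-Baldes and Stoiber \cite{SS} proved equality for differentiable potentials at large coupling. F\"urst and Kevo \cite{FK} treat the Witten index, for a common domain and under trace-class conditions. Differentiability of the resolvent is a classical hypothesis for parabolic equations with varying domains \cite{Lions,KT}, and we borrow it from there.

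\paragraph{Examples}
In \S\ref{sec:examples} we show that these results are sharp. The operator $L_{\lambda T}$ can fail to be Fredholm at $\lambda=v(T)/2$. If the resolvent is only H\"older-continuous of every order below $1$, then $L_{\lambda T}$ can be Fredholm with the wrong index for all $\lambda>0$. Neither $G$ nor $U$ can be dropped from Theorem \ref{thm:main}.

The first two of these examples satisfy \cite[Assumption 9.2]{BCDR}, so \cite[Proposition 9.3 and Theorem 9.5]{BCDR} are false as stated. The proof given there appeals to \cite{vdD19}, where $t\mapsto T_t$ is assumed to be norm-continuous as a map from the common domain to $X$. With this stronger hypothesis the theorem is correct, and it is a special case of Theorem \ref{thm:classes}(3).

\subsection*{Notation and conventions}

\begin{itemize}
\item $A$ and $B$ are $\sigma$-unital ungraded Real $C^*$-algebras. A \emph{module} is a countably generated ungraded Real Hilbert $C^*$-module with a unital Real representation of $\Cl_{r,s}$. The generators are $e_1,\dots,e_r$ (self-adjoint) and $f_1,\dots,f_s$ (skew-adjoint). As in \cite{BCDR}, the module $X_A$ is full and its representation is ample. We write $q$ for the quotient by the compact operators, $\theta_{x,y}=x\ip{y}{\cdot\,}$, and $\re b=\frac12(b+b^*)$.

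\item An operator is \emph{admissible} if it is Real, regular and skew-adjoint, and anti-commutes with the generators. If it is also invertible, its phase is $J_T:=T|T|^{-1}$. We write $T\cong T'$ for equivalence by a Real unitary intertwining the generators, and $T\sim T'$ if $T\cong T'+K$ for a compact admissible $K$.

\item $\cH:=\ell^2(\N)\otimes\Cl_{r,s+1}$, where the Clifford monomials are orthonormal and $\Cl_{r,s+1}$ acts by left multiplication. The last generator is an admissible unitary $J$ on $\cH_B:=\cH\otimes B$.

\item $IX:=C([0,1],X)$ and $SX:=C_0((0,1),X)$. A \emph{bounded path} is an adjointable operator on $IX$, that is, a $*$-strongly continuous path. A \emph{compact path} is a compact operator on $IX$, that is, a norm-continuous path of compact operators. A \emph{gauge transformation} is a Real unitary on $IX$ commuting with the generators.

\item A \emph{Fredholm path} is a Wahl-continuous path $T$ of admissible Fredholm operators with $T_0$ and $T_1$ invertible. By \cite[Theorem 6.6]{BCDR}, Wahl-continuity means that the family operator $T_\bullet$ on $IX$ is regular and Fredholm. We often write $T$ for $T_\bullet$.

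\item Paths are extended to $\R$ by constants, and then act on $E:=L^2(\R,X)\otimes\C^2$. We omit the tensor sign before the Pauli matrices $\sigma_j$, and note that $\sigma_3\sigma_1=i\sigma_2$. The operator $L_T$ is Real and anti-commutes with the generators $e_j\sigma_1$, $f_k\sigma_1$, $-i\sigma_2$ of $\Cl_{r,s+1}$.
\end{itemize}

\section{Fredholm operators and stabilisation}\label{sec:stab}

This section concerns a single admissible operator on a module $Y_B$. Later we take $B=IA$ or $B=SA$.

\subsection{The index, the spectral flow, and $\KKR$-theory}

Let $T$ be admissible and Fredholm. Then $\varphi(T)$ is compact for every continuous $\varphi$ supported close enough to $0$. We use normalising functions $\chi\colon i\R\to i\R$ that are smooth, odd and non-decreasing, have $\chi'(0)\neq0$, and equal $\pm i$ outside a small neighbourhood of $0$. The class
\[
 \class{T}:=[\chi(T)\otimes\rho]\in\KKR(\Cl_{s+1,r},B)
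\]
is defined on $Y\otimes\ext\C$, where $\gamma$ and $\rho$ generate $\End(\ext\C)=\Cl_{1,1}$ and the left action is generated by $1\otimes\gamma$, $f_k\otimes\rho$, $e_j\otimes\rho$ \cite[Corollary 2.7]{BCDR}. It is additive and vanishes for invertible $T$. Let $T^-$ denote $-T$ on the module $Y$ with generators $-e_j,-f_k$. Conjugating the usual inverse Kasparov module by $1\otimes\rho$ shows that $\class{T^-}=-\class{T}$.

For a Fredholm path, $\class{T_\bullet}$ denotes the class over $SA\cong C_0(\R,A)$. We use the following known results.

\begin{enumerate}[(F1)]
\item The index and the spectral flow are the images of $\class{T}$ and $\class{T_\bullet}$ under isomorphisms onto Van Daele groups. Let $[\slashed\partial]\in\KKR(C_0(\R)\otimes\Cl_{1,0},\C)$ be the class of $\slashed\partial=\partial\otimes\rho$. If $L_T$ is regular, skew-adjoint and Fredholm, then \eqref{eq:RS} is equivalent to
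\begin{equation}\label{eq:product}
 \class{L_T}=\class{T_\bullet}\otimes_{C_0(\R)}[\slashed\partial].
\end{equation}
See \cite[Theorem 3.11, Proposition 7.2 and Eq.\ (9.1)]{BCDR}. These results do not involve Assumption 9.2.

\item If $J_0,J_1$ are admissible unitaries with compact difference, then $(1-t)J_0+tJ_1$ has spectral flow $\relind_{r,s+1}(J_1,J_0)$ \cite[Proposition 7.4]{BCDR}.

\item Call a bounded admissible operator \emph{liftable} if it differs from an admissible unitary by a compact operator. If $F_\tau$ is a norm-continuous path of admissible operators with $1+F_\tau^2$ compact, and one of them is liftable, then all are \cite[Lemma 4.4]{BCDR}.

\item If $V$ is skew-symmetric and relatively $T$-compact, then $\chi(T+V)-\chi(T)$ is compact \cite[Proposition A.9]{vdD23}.

\item If a Real Kasparov $(\Cl_{s+1,r},B)$-module has class zero, then its direct sum with some degenerate module is operator homotopic to a degenerate module \cite[\S6, Theorem 1]{Kas2}. See also \cite[\S18.5]{Bla}.

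\item Consider Kasparov modules with self-adjoint operators, and let the left action on $E_1$ be unital. Put $\Theta_\xi\eta=\xi\hat\otimes\eta$. A Kasparov module $(E_1\hat\otimes E_2,F)$ represents the product of $(E_1,F_1)$ and $(E_2,F_2)$ if two conditions hold \cite[Appendix A]{CS}. First, $F\Theta_\xi-(-1)^{\deg\xi}\Theta_\xi F_2$ is compact for a total set of homogeneous $\xi\in E_1$. Second, the anti-commutator $\{F,F_1\hat\otimes1\}$ is positive modulo compact operators.
\end{enumerate}

\subsection{Trivialising operators}

A \emph{trivialising operator} for $T$ is a Real, Clifford anti-linear, skew-symmetric and relatively $T$-compact operator $V$ such that $T+V$ is invertible. In the complex case, the links between trivialising operators, lifting and stabilisation are familiar from the theory of spectral sections; see \cite{LP}, \cite[\S3]{Wahl} and \cite{NSW}. We prove the versions that we need.

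\begin{lemma}\label{lem:lift}
For an admissible Fredholm operator $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ has a trivialising operator;
\item $\chi(T)$ is liftable;
\item $T$ has a compact trivialising operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i). Since $q(\chi(T))$ does not depend on $\chi$, (F4) shows that (i) implies (ii).

Assume (ii), and let $K$ be compact and admissible with $\chi(T)+K$ unitary. Choose an even real function $\varphi\in C_c(i\R)$ for which $K':=\varphi(T)K\varphi(T)$ satisfies $\|K'-K\|<1$. Then $\chi(T)+K'$ is invertible. The function $m(z):=(z/\chi(z))^{1/2}$ is continuous, even, and bounded below by a positive constant. So $V:=(m\varphi)(T)\,K\,(m\varphi)(T)$ is compact and admissible, and
\[
 m(T)^{-1}(T+V)y=\big(\chi(T)+K'\big)m(T)y,\qquad y\in\Dom T .
\]
Thus the regular skew-adjoint operator $T+V$ is bounded below, and hence invertible.
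\end{proof}

\begin{lemma}\label{lem:absorb}
If $J'$ is an admissible unitary on $Y_B$, then $J'\oplus J\cong J$.
\end{lemma}

\begin{proof}
With $J'$ as the last generator, $Y$ carries a representation of $\Cl_{r,s+1}$. The map
\[
 Y\to\Cl_{r,s+1}\otimes Y,\qquad y\mapsto 2^{-(r+s+1)/2}\sum\nolimits_c c\otimes c^*y,
\]
with $c$ running over the Clifford monomials, is a Real adjointable isometry. It intertwines the representation with left multiplication on the first factor. By the stabilisation theorem \cite{Kas1}, $Y$ is therefore an equivariant direct summand of $\cH_B$. So $\cH_B\cong\bigoplus_\N\cH_B$ has $\bigoplus_\N Y$ as an equivariant direct summand, and this summand absorbs $Y$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $T$ is admissible and Fredholm on $Y_B$ and $\class{T}=0$, then $T\oplus J$ has a compact trivialising operator on $Y\oplus\cH_B$.
\end{lemma}

\begin{proof}
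Apply (F5) to $\chi(T)\otimes\rho$. After compressing by the image of the unit, we may assume that the left action is unital. Average the operator homotopy over the finite group generated by the maps $F\mapsto-cFc^*$, with $c$ a Clifford generator. This changes each operator by a compact one, fixes the endpoints, and makes all operators anti-commute with the generators.

The first generator identifies the added module with $Y'\otimes\ext\C$, where $Y'$ is its even part. An odd operator anti-commuting with $1\otimes\gamma$ has the form $F\otimes\rho$. We thus obtain an admissible unitary $J'$ on a module $Y'$, and a path as in (F3) from $\chi(T)\oplus J'$ to an admissible unitary. Hence $\chi(T)\oplus J'\oplus J$ is liftable. By Lemma \ref{lem:absorb}, so is $\chi(T)\oplus J=\chi(T\oplus J)$, and Lemma \ref{lem:lift} applies.
\end{proof}

\subsection{A Weyl--von Neumann theorem}

Fix $\eps\in(0,1]$ and let $\Sigma:=\mathbb Q\cap[\eps,\infty)$. Identify $\cH$ with $\bigoplus_{a\in\Sigma}\cH$, let $\Lambda$ act as multiplication by $a$ on the summand labelled $a$, and put
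\[
 G_\eps:=J\Lambda .
\]
This is an invertible admissible operator on $\cH_B$ with phase $J$. Since $1\in\Sigma$, we have $J\oplus G_\eps\cong G_\eps$.

\begin{prop}\label{prop:WvN}
If $T$ is admissible on $Y_B$ and $|T|\geq\eps$, then $T\oplus G_\eps\sim G_\eps$.
\end{prop}

\begin{proof}
Use $J_T$ to extend the representation on $Y$ to $\Cl_{r,s+1}$. It commutes with $H:=|T|$. In this proof all operators are Real and $\Cl_{r,s+1}$-equivariant, and $\approx$ denotes unitary equivalence up to a compact self-adjoint perturbation. It suffices to show that $H\oplus\Lambda\approx\Lambda$, since we can then multiply by the last generator.

\emph{Step 1.} We construct an adjointable isometry $V\colon Y\to\cH_B$ with $V\Dom H\subset\Dom\Lambda$ such that $\Lambda V-VH$ extends to a compact operator $C$.

Choose a locally finite family of real functions $\psi_m\in C_c([\eps,\infty))$, $m\ge1$, with $\sum\psi_m^2=1$. Let $c_m$ be an upper bound for the support of $\psi_m$, and put $H_m:=\min(H,c_m)$. Then $H_m$ is bounded and $H\psi_m(H)=H_m\psi_m(H)$.

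Take an approximate unit of the compact operators that is quasicentral for $H_m$, and average it so that it is Real and equivariant. As in \cite{Arv}, the square roots of the differences of a subsequence give positive compact operators $d_{mn}$, $n\geq1$, with
\[
 \sum\nolimits_n d_{mn}^2=1\ \text{ strictly},\qquad \|[H_m,d_{mn}]\|\leq2^{-m-n}.
\]
For each $(m,n)$, choose finitely many real continuous functions $\varphi_{mnl}$ on $[\eps,c_m]$ with $\sum_l\varphi_{mnl}^2=1$, each supported within distance $2^{-m-n}$ of some $a_{mnl}\in\Sigma$. Then
\[
 Vy:=\big(\varphi_{mnl}(H_m)\,d_{mn}\,\psi_m(H)y\big)_{m,n,l}
\]
defines an adjointable isometry $Y\to\bigoplus_{m,n,l}Y$. By Lemma \ref{lem:absorb}, we may regard this direct sum as a direct summand of $\cH_B$ on which $\Lambda$ acts by the scalars $a_{mnl}$. On $\Dom H$, the $(m,n)$-component of $\Lambda V-VH$ is the finite column
\[
 \Big((a_{mnl}-H_m)\varphi_{mnl}(H_m)\,d_{mn}\,\psi_m(H)+\varphi_{mnl}(H_m)[H_m,d_{mn}]\psi_m(H)\Big)_l .
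\]
This column is compact, with norm at most $2^{1-m-n}$. The columns therefore sum to a compact operator $C$, and $Vy\in\Dom\Lambda$ with $\Lambda Vy=VHy+Cy$ for $y\in\Dom H$.

\emph{Step 2.} The operator $V^*C$ extends $V^*\Lambda V-H$, so it is self-adjoint. Hence $C':=CV^*+VC^*(1-VV^*)$ is compact and self-adjoint, and $C'V=C$. It follows that
\[
 (\Lambda-C'\pm i)^{-1}V=V(H\pm i)^{-1}.
\]
So $VV^*$ commutes with the resolvents of $\Lambda-C'$, and $\Lambda\approx H\oplus H'$ for some $H'$.

\emph{Step 3.} Apply Steps 1 and 2 to $H^\infty:=\bigoplus_\N H$ in place of $H$. We get $\Lambda\approx H^\infty\oplus H'$, and therefore $H\oplus\Lambda\approx H\oplus H^\infty\oplus H'\approx H^\infty\oplus H'\approx\Lambda$.
\end{proof}

\section{Analytic spectral flow}\label{sec:analytic}

We now apply \S\ref{sec:stab} to the family operator of a path, over the algebra $IA$. Note that $\cH_{IA}=I\cH_A$.

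\subsection{Trivialising families}

\begin{thm}\label{thm:triv}
Let $T$ be a Fredholm path on $X$.
\begin{enumerate}[(1)]
\item There is an admissible compact path $V$ such that $(T_\bullet\oplus J)+V_\bullet$ is invertible on $I(X\oplus\cH_A)$.
\item If $T$ is Riesz-continuous, there is an admissible compact path $V$ such that $T_\bullet+V_\bullet$ is invertible on $IX$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Evaluation at $0$ induces an isomorphism $\KKR(\Cl_{s+1,r},IA)\to\KKR(\Cl_{s+1,r},A)$. As $T_0$ is invertible, the class of $T_\bullet$ over $IA$ is zero, and Lemma \ref{lem:stable} applies.

(2) Choose a normalising function $\chi$ for $T_\bullet$ with $\chi(T_0)$ unitary. By Riesz-continuity, $t\mapsto\chi(T_t)$ is uniformly norm-continuous. So $F_\tau:=\{\chi(T_{\tau t})\}_{t\in[0,1]}$ depends norm-continuously on $\tau\in[0,1]$ as an operator on $IX$, and $1+F_\tau^2$ is compact. Since $F_0$ is unitary, $F_1=\chi(T_\bullet)$ is liftable by (F3). Now use Lemma \ref{lem:lift}.
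\end{proof}

So the Wahl formula of \cite[Theorem 8.11]{BCDR} applies to every Riesz-continuous Fredholm path. For a general Fredholm path it applies to $T\oplus J$, which has the same spectral flow as $T$.

\subsection{A normal form for Wahl-continuous paths}

\begin{thm}\label{thm:normal}
Let $T$ be a Fredholm path on $X$, and let $G=G_\eps$ with $\eps$ sufficiently small. There are a gauge transformation $U$ and an admissible compact path $K$ on $X\oplus\cH_A$, with $U_0=1$ and $K_0=0$, such that
\[
 U_t(T_t\oplus G)U_t^*=(T_0\oplus G)+K_t\qquad\text{for all }t\in[0,1].
\]
\end{thm}

\begin{proof}
Let $T':=(T_\bullet\oplus J)+V_\bullet$ be the invertible operator of Theorem \ref{thm:triv}(1), and take $\eps\le1$ with $|T'|\geq\eps$. By Proposition \ref{prop:WvN}, as operators on modules over $IA$,
\[
 T_\bullet\oplus G\cong T_\bullet\oplus J\oplus G\sim T'\oplus G\sim G .
\]
Thus $W_t(T_t\oplus G)W_t^*=G+K'_t$ for a Real Clifford-linear unitary $W\colon I(X\oplus\cH_A)\to I\cH_A$ and an admissible compact path $K'$. Put $U_t:=W_0^*W_t$ and $K_t:=W_0^*(K'_t-K'_0)W_0$.
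\end{proof}

\begin{cor}\label{cor:relind}
With $U$ as in Theorem \ref{thm:normal}, put $J_0:=J_{T_0}\oplus J$ and $J_1:=U_1(J_{T_1}\oplus J)U_1^*$. Then $J_1-J_0$ is compact, the path $F_t:=(1-t)J_0+tJ_1$ satisfies $\class{F_\bullet}=\class{T_\bullet}$, and
\[
 \Sf_{r,s+1}(T)=\relind_{r,s+1}(J_1,J_0).
\]
\end{cor}

\begin{proof}
The path $T'_t:=(T_0\oplus G)+K_t$ has the same class as $T$. Choose $\chi$ with $\chi(T'_0)=J_0$ and $\chi(T'_1)=J_1$. By (F4) over $IA$, $\chi(T'_\bullet)-J_0$ is a compact path. So $\chi(T'_\bullet)-F_\bullet$ is a compact path vanishing at both endpoints, and the classes over $SA$ agree. The formula follows from (F1) and (F2).
\end{proof}

\section{The Robbin--Salamon theorem}\label{sec:RS}

We first introduce tame paths and study the operator $L_T$ for them. We then compute its class by comparison with a straight line path, and finally apply the result to general paths.

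\subsection{Tame paths}

Following the terminology of \cite{SS}, a bounded path $C$ is \emph{differentiable} if it preserves $\Dom\partial$ and $[\partial,C]$ extends to an adjointable operator $\dot C$ on $L^2(\R,X)$. The differentiable paths form a $*$-algebra. It contains the norm-$C^1$ paths on $[0,1]$ and, if $X$ is a Hilbert space, all norm-Lipschitz paths. The operator $\dot C$ commutes with scalar functions of $t$, and $\dot C=1_{[0,1]}\dot C$.

For a Fredholm path $T$, let $\cA(T)$ be the set of differentiable paths that map $IX$ into $\Dom T_\bullet$. If $C\in\cA(T)$, then $TC$ is bounded by the closed graph theorem and has a densely defined adjoint, so it is a bounded path. In particular, on $E$ the operator $C$ has range in $\Dom T$ and maps $\Dom\partial$ into $\Dom L_T$.

\begin{defn}\label{def:tame}
A Fredholm path $T$ is \emph{tame} if it satisfies the following two conditions.
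\begin{enumerate}[(T1)]
\item There is a $Z\in\cA(T)$ whose range is a core for $T_\bullet$ on $IX$.
\item There are a skew-adjoint $S\in\cA(T)$, a self-adjoint compact path $K$ and $\delta\in(0,1]$ such that
\[
 P(S):=\re(TS)+\tfrac i2\dot S\sigma_2\ \geq\ \delta-K\qquad\text{on }E.
\]
\end{enumerate}
\end{defn}

The paths $Z$, $S$ and $K$ need not respect the Real or Clifford structure. Conjugation by $\sigma_3$ reverses the sign of $\sigma_2$, so (T2) implies
\begin{equation}\label{eq:convex}
 \re(TS)+\tfrac{i\kappa}2\dot S\sigma_2\geq\delta-K\qquad\text{for all }\kappa\in[-1,1].
\end{equation}

\begin{example}\label{ex:tame}
A constant invertible path is tame, with $Z=S=T^{-1}$ and $K=0$. Direct sums of tame paths are tame. If $T$ is tame and $V$ is an admissible compact path such that $T+V$ has invertible endpoints, then $T+V$ is tame: keep $Z$ and $S$, and replace $K$ by $K-\re(VS)$.
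\end{example}

\subsection{Regularity and the Fredholm property}

We need a Hilbert module version of Friedrichs' existence theorem for symmetric positive systems \cite{Fri}.

\begin{lemma}\label{lem:Friedrichs}
Let $C$ be a self-adjoint differentiable path on $X\otimes\C^2$, and let $N\in\End_A(E)$ satisfy $\re N+\frac12\dot C\geq\delta>0$. For every $f\in E$ there is a $w\in E$ with $Cw\in\Dom\partial$ and $\partial Cw+Nw=f$.
\end{lemma}

\begin{proof}
For $w\in\Dom\partial$, integration by parts gives
\begin{equation}\label{eq:parts}
 \re\ip{w}{\partial Cw}=\tfrac12\ip{w}{\dot Cw}=-\re\ip{w}{C\partial w}.
\end{equation}
Let $M$ be the closure of $\partial C|_{\Dom\partial}$. Since $\partial$ is closed, it suffices to show that $M+N$ is surjective. By \eqref{eq:parts}, $\|(M+N)w\|\geq\delta\|w\|$ on $\Dom M$. The operators $N$ satisfying the hypothesis form a convex set, so by the method of continuity it is enough to treat one of them. We take $N=\nu-\dot C$ with $\nu:=\|\dot C\|+\delta+1$. It remains to show that $(\nu+C\partial)\Dom\partial$ is dense.

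For $\eta>0$ and $\tau\in[0,1]$, let $M_\tau:=\nu+\tau C\partial-\eta\partial^2$ on $\Dom\partial^2$. Applying \eqref{eq:parts} to $w$ and to $\partial w$ yields
\begin{equation}\label{eq:visc}
 \re\ip{(1-\partial^2)w}{M_\tau w}\geq\ip ww+\ip{\partial w}{\partial w}+\eta\ip{\partial^2w}{\partial^2w}.
\end{equation}
So $M_\tau\colon\Dom\partial^2\to E$ is bounded below for the graph norm, uniformly in $\tau$. As $M_0$ is bijective, so is $M_1$.

Let $f\in\Dom\partial$ and $w:=M_1^{-1}f$. For $\tau=1$, the left-hand side of \eqref{eq:visc} equals $\re\ip wf+\re\ip{\partial w}{\partial f}$. The inequality $2\re\ip xy\leq\ip xx+\ip yy$ now gives $\eta\|\partial^2w\|^2\leq\|f\|^2+\|\partial f\|^2$. Hence $(\nu+C\partial)w=f+\eta\partial^2w$ tends to $f$ as $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:Fredholm}
Let $T$ be tame, and write $L=L_T$.
\begin{enumerate}[(1)]
\item $L$ is regular and skew-adjoint on $\Dom T_\bullet\cap\Dom\partial$.
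\item $g(L)\phi K'$ is compact for all $g\in C_0(i\R)$, all $\phi\in C_c(\R)$ and all compact paths $K'$.
\item $L$ is Fredholm. It is invertible if {\rm(T2)} holds with $K=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The operator $L$ is skew-symmetric, and its domain contains the dense subspace $Z\Dom\partial$. So it suffices to show that $L+\mu$ is surjective for all real $\mu$ with $|\mu|$ large \cite[Lemma 9.8]{Lance}.

The operators $\theta_{Z\xi,Z\zeta}=Z\theta_{\xi,\zeta}Z^*$, with $\xi,\zeta\in C^1([0,1],X)$, lie in $\cA(T)$ and span a dense subspace of the compact paths. Choose a self-adjoint $k$ in their span with $\|k-K\|<\delta/3$. Put
\begin{align*}
 C&:=\sigma_3(S\sigma_1+\mu^{-1}k)=iS\sigma_2+\mu^{-1}k\sigma_3,\\
 N&:=(T\sigma_1+\mu)(S\sigma_1+\mu^{-1}k)=TS+k+\mu S\sigma_1+\mu^{-1}Tk\sigma_1 .
\end{align*}
Then $C$ is self-adjoint. Since $\mu S\sigma_1$ is skew-adjoint, for large $|\mu|$ we have
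\[
 \re N+\tfrac12\dot C=P(S)+k+\mu^{-1}\big(\re(Tk)\sigma_1+\tfrac12\dot k\sigma_3\big)\geq\delta/2 .
\]
Given $f\in E$, take $w$ from Lemma \ref{lem:Friedrichs}. Then $u:=\sigma_3Cw=(S\sigma_1+\mu^{-1}k)w$ lies in $\Dom\partial\cap\Dom T$, and $(L+\mu)u=\partial Cw+Nw=f$.

(2) On $\Dom\partial$ we have $LZ=Z\partial\sigma_3+N_Z$, where $N_Z:=TZ\sigma_1+\dot Z\sigma_3$ is adjointable. Hence
\[
 (1+L)^{-1}Z=\big(Z-(1+L)^{-1}N_Z\big)(1+\partial\sigma_3)^{-1}.
\]
By Rellich's lemma, $(1+\partial\sigma_3)^{-1}\phi K'$ is compact, because $\phi K'$ lies in $C_0(\R)\otimes\End^0_A(X)$. So $(1+L)^{-1}\phi ZK'$ is compact. The paths $ZK'$ are dense in the compact paths, and the functions $g(z)(1+z)^{-1}$ are dense in $C_0(i\R)$. This proves (2).

(3) We first localise the compact term in (T2). Let $S_\infty$ be $T_0^{-1}$ for $t<\frac12$ and $T_1^{-1}$ for $t\geq\frac12$. Take $\phi\in C_c^\infty(\R)$ with $0\leq\phi\leq1$ and $\phi=1$ on $[0,1]$, and put $S':=\phi S+(1-\phi)S_\infty$. If $\|\phi'\|_\infty$ is small enough, then
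\[
 P(S')=\phi P(S)+(1-\phi)+\tfrac i2\phi'(S-S_\infty)\sigma_2\geq\delta/2-\phi K .
\]
Let $u\in\Dom L$. Then $S'\sigma_1u\in\Dom L$ and $LS'\sigma_1u=TS'u+\partial(iS'\sigma_2u)$. Integrating by parts as in \eqref{eq:parts},
\[
 -\re\ip{Lu}{S'\sigma_1u}=\ip{u}{P(S')u}\geq\tfrac\delta2\ip uu-\ip{u}{\phi Ku}.
\]
The left-hand side is at most $\frac\delta4\ip uu+\delta^{-1}\|S'\|^2\ip{Lu}{Lu}$. So there are $c,c'>0$ with
\[
 \ip uu\leq c\ip{Lu}{Lu}+c'\ip{u}{\phi Ku}.
\]
Substitute $u=(1-L^2)^{-1/2}w$ and write $F:=L(1-L^2)^{-1/2}$. Since $(1-L^2)^{-1}=1-F^*F$, we obtain
\[
 (1+c)F^*F\geq1-c'(1-L^2)^{-1/2}\phi K(1-L^2)^{-1/2}.
\]
The last term is compact by (2), so the skew-adjoint element $q(F)$ is invertible. If $K=0$, then $F$ and hence $L$ are invertible.
\end{proof}

\subsection{The Kasparov product}

\begin{lemma}\label{lem:deform}
Let $T$ be tame, let $\lambda\geq1$, and let $V$ be an admissible compact path with $V_0=V_1=0$. Then $\lambda(T+V)$ is tame and $\class{L_{\lambda(T+V)}}=\class{L_T}$.
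\end{lemma}

\begin{proof}
Put $\lambda_\tau:=1-\tau+\tau\lambda$ and $T^\tau:=\lambda_\tau(T+\tau V)$ for $\tau\in[0,1]$. By \eqref{eq:convex}, $T^\tau$ is tame, with data $Z$, $\lambda_\tau^{-1}S$ and $K-\tau\re(VS)$. Regarded as functions of $\tau$, the same data show that $\{T^\tau\}_\tau$ is a tame path on the module $IX$ over $IA$. Proposition \ref{prop:Fredholm} therefore gives a regular skew-adjoint Fredholm operator on $IE$. Its evaluation at $\tau$ is skew-adjoint and contained in $L_{T^\tau}$, so the two are equal. This is the required homotopy.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $T$ is tame and $\class{T_\bullet}=0$, then $\class{L_T}=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:stable} with $B=SA$ gives an admissible compact path $V$, with $V_0=V_1=0$, such that the operators $(T_t\oplus J)+V_t$ have uniformly bounded inverses for $0<t<1$. They are invertible at $t=0,1$ as well. The operator $L_J$ is invertible by Proposition \ref{prop:Fredholm}(3). So by Lemma \ref{lem:deform} we may assume that $T_\bullet$ is invertible on $IX$.

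We now correct $S$ so as to remove $K$ from (T2). Choose $\varphi=\varphi(T_\bullet)$, given by a real function in $C_c(i\R)$, with $\|\varphi K\varphi-K\|<\delta/4$. Let $e$ run through an approximate unit of the compact paths that is quasicentral for $T^{-1}$, and put
\[
 k_0:=\|K\|\,\varphi\, eT^{-1}e\,\varphi .
\]
Then $k_0$ is skew-adjoint, and
\[
 Tk_0=\|K\|\,\varphi e^2\varphi+\|K\|\,(T\varphi)[e,T^{-1}]e\varphi .
\]
The first term dominates $\varphi eKe\varphi$, which tends to $\varphi K\varphi$. The second term tends to $0$. So we can fix $e$ with $\re(Tk_0)\geq K-\delta/3$.

Approximate $\|K\|eT^{-1}e$ by a finite sum of operators $\theta_{x,y}-\theta_{y,x}$. Using (T1), approximate each $\varphi x$ and $\varphi y$ in the graph norm of $T_\bullet$ by vectors $Z\xi$ with $\xi\in C^1([0,1],X)$. This produces a skew-adjoint $k\in\cA(T)$ with $\|Tk-Tk_0\|<\delta/6$. By \eqref{eq:convex} with $\kappa=0$,
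\[
 \re\big(T(S+k)\big)\geq\delta/2 .
\]
For large $\lambda$, the path $\lambda T$ thus satisfies (T2) with $\lambda^{-1}(S+k)$ in place of $S$ and with no compact term. Hence $L_{\lambda T}$ is invertible, and $\class{L_T}=0$ by Lemma \ref{lem:deform}.
\end{proof}

\begin{lemma}\label{lem:line}
Let $J_0,J_1$ be admissible unitaries with compact difference. Then $F_t:=(1-t)J_0+tJ_1$ is tame and satisfies \eqref{eq:product}.
\end{lemma}

\begin{proof}
The path is tame by Example \ref{ex:tame}. We verify (F6) by the resolvent method of Kucerovsky \cite{Kuc}. The two factors live on
\[
 E_1=\big(C_0(\R,X)\otimes\ext\C\big)\hat\otimes\Cl_{1,0}\qquad\text{and}\qquad E_2=L^2(\R,A)\otimes\ext\C .
\]
Their product lives on $L^2(\R,X)\otimes\ext\C^2$, with Clifford generators labelled as in \cite[\S9]{BCDR}. On this module $F_1\hat\otimes1=\cF:=F_\bullet\otimes\rho_1$. Under the identifications
\[
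 \gamma_1=1\otimes\gamma,\quad \gamma_2=-i\sigma_2\otimes\rho,\quad \rho_1=\sigma_1\otimes\rho,\quad \rho_2=\sigma_3\otimes\rho
\]
made there, $L_F\otimes\rho$ is the self-adjoint operator $\cD:=\cF+\partial\otimes\rho_2$. Let $\chi\colon\R\to\R$ be a normalising function for $\cD$. We use the formula
\begin{equation}\label{eq:integral}
 b_\eta(x):=\frac{x}{\sqrt{\eta^2+x^2}}=\frac1\pi\int_0^\infty\Big(\frac1{x+i\mu}+\frac1{x-i\mu}\Big)d\nu,\qquad\mu:=\sqrt{\eta^2+\nu^2},\quad\eta>0 .
\end{equation}

Let $\xi\in E_1$ be homogeneous, smooth and compactly supported, and put $D':=(-1)^{\deg\xi}\slashed\partial$. Then $M:=\cD\Theta_\xi-\Theta_\xi D'$ is a matrix of multiplications by functions in $C_c(\R,X)$. By Rellich's lemma,
\[
 (\cD\pm i\mu)^{-1}\Theta_\xi-\Theta_\xi(D'\pm i\mu)^{-1}=-(\cD\pm i\mu)^{-1}M(D'\pm i\mu)^{-1}
\]
is compact, and its norm is $O(\mu^{-2})$. So $g(\cD)\Theta_\xi-\Theta_\xi g(D')$ is compact for $g\in C_0(\R)$ and, by \eqref{eq:integral}, for $g=b_1$. It is then compact for $g=\chi$, which is the first condition of (F6).

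Next, $\cF$ preserves $\Dom\cD$, and $\{\cD,\cF\}=2+N$ with $N:=-2(1+F_\bullet^2)+\dot F\otimes\rho_2\rho_1$. The entries of $N$ are compact paths multiplied by $1_{[0,1]}$. With $R_\pm:=(\cD\pm i\mu)^{-1}$ we have
\[
 R_\pm\cF+\cF R_\mp=R_\pm(2+N)R_\pm^*\geq R_\pm NR_\pm^* .
\]
The right-hand side is compact by Proposition \ref{prop:Fredholm}(2), and has norm $O(\mu^{-2})$. By \eqref{eq:integral}, $\{b_\eta(\cD),\cF\}$ is positive modulo compact operators. As $\cD$ is Fredholm, $q(b_\eta(\cD))\to q(\chi(\cD))$ in norm as $\eta\to0$. This gives the second condition of (F6).
\end{proof}

\subsection{Spectral flow and the Fredholm index}

\begin{thm}\label{thm:tame}
Let $T$ be a tame path. Then $L_T$ is regular, skew-adjoint and Fredholm on $\Dom T_\bullet\cap\Dom\partial$, and
\[
 \mathcal M^{\DK}_{1,1}\big(\Sf_{r,s+1}(T)\big)=\Index_{r+1,s+2}(L_T).
\]
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:Fredholm}. Corollary \ref{cor:relind}, applied to $T^-$, gives a path $F$ as in Lemma \ref{lem:line} with $\class{F_\bullet}=-\class{T_\bullet}$. The path $T\oplus F$ is tame and has class zero. By Lemmas \ref{lem:vanish} and \ref{lem:line},
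\[
 \class{L_T}=-\class{L_F}=-\class{F_\bullet}\otimes_{C_0(\R)}[\slashed\partial]=\class{T_\bullet}\otimes_{C_0(\R)}[\slashed\partial].
\]
The formula now follows from (F1).
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be any Wahl-continuous path of admissible Fredholm operators on $X$ with invertible endpoints. There are a constant invertible admissible operator $G$ on $\cH_A$ and a gauge transformation $U$ of $X\oplus\cH_A$ such that $U(T\oplus G)U^*$ is tame. For every such pair $(G,U)$, with $\nabla:=U^*\partial U$, the operator
\[
 L:=(T_\bullet\oplus G)\sigma_1+\nabla\sigma_3
\]
is regular, skew-adjoint and Fredholm on $\Dom(T_\bullet\oplus G)\cap\Dom\nabla$, and
\[
 \mathcal M^{\DK}_{1,1}\big(\Sf_{r,s+1}(T)\big)=\Index_{r+1,s+2}(L).
\]
\end{thm}

\begin{proof}
A pair $(G,U)$ exists by Theorem \ref{thm:normal} and Example \ref{ex:tame}. For any such pair, $T':=U(T\oplus G)U^*$ has the same class over $SA$ as $T$, and $L=U^*L_{T'}U$. Apply Theorem \ref{thm:tame} to $T'$.
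\end{proof}

Our gauge transformation comes from (F5) and is not explicit. We therefore give concrete conditions under which the path can be left as it is, apart from a coupling constant $\lambda>0$. Such a constant does not change the spectral flow.

\begin{defn}
The \emph{essential speed} of a Fredholm path $T$ is
\[
 v(T):=\inf\big\|\dot S+1_{[0,1]}K\big\|\in[0,\infty].
\]
The infimum is over all skew-adjoint $S\in\cA(T)$ for which $TS-1$ is a compact path, and all skew-adjoint compact paths $K$.
\end{defn}

\begin{thm}\label{thm:classes}
Let $T$ be a Fredholm path with resolvent $R_t:=(1+T_t)^{-1}$. In each of the following cases $\lambda T$ is tame, so that Theorem \ref{thm:tame} applies to it.
\begin{enumerate}[(1)]
\item $R$ is differentiable and $\lambda>v(T)/2$.
\item $\Dom T_t$ is independent of $t$, the map $t\mapsto T_tR_0$ is norm-continuous, and $\lambda$ is sufficiently large.
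\item $R$ is norm-$C^1$ or $T$ is as in {\rm(2)}, each $R_t-R_0$ is compact, and $\lambda>0$ is arbitrary.
\end{enumerate}
Moreover, $v(T)<\infty$ whenever $R$ is differentiable. If $R$ is norm-$C^1$ and $Q_t$ is a parametrix for $T_t$, then $v(T)\leq\max_t\|\frac{d}{dt}q(Q_t)\|$.
\end{thm}

\begin{proof}
Choose a real function $\varphi\in C_c^\infty(i\R)$, equal to $1$ near $0$, such that $\varphi(T_\bullet)$ is compact. Put $g(z):=(1-\varphi(z))/z$.

Suppose that $R$ is differentiable. Then (T1) holds with $Z=R$, and the Cayley transform $C:=1-2R$ is a differentiable unitary path. Since $g$ is a smooth function of $(z-1)/(z+1)$ on the whole unit circle, $g(T)=\sum_{n\in\mathbb Z}a_nC^n$ with rapidly decreasing coefficients. As $\|[\partial,C^n]\|\leq|n|\,\|\dot C\|$, the path $g(T)$ is differentiable. It is skew-adjoint, lies in $\cA(T)$, and satisfies $Tg(T)=1-\varphi(T)$. Hence $v(T)<\infty$.

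If $R$ is norm-$C^1$, then so is $g(T)$, and $q(g(T_t))=q(Q_t)$. By a partition of unity, the distance from a norm-continuous path $N_t$ to the compact paths is $\max_t\|q(N_t)\|$. This gives the bound on $v(T)$.

(1) Take $S$ and $K$ as in the definition of $v(T)$, with $c:=\|\dot S+1_{[0,1]}K\|<2\lambda$. Then
\[
 \re(TS)+\tfrac i{2\lambda}\dot S\sigma_2\geq\big(1-\tfrac c{2\lambda}\big)-\big(1-\re(TS)+\tfrac1{2\lambda}|K|\big).
\]
This is (T2) for $\lambda T$ and $\lambda^{-1}S$.

(2) The path $(1+T_t)R_0$ is norm-continuous and invertible. So the constant path $Z=R_0$ has range $\Dom T_\bullet$, and (T1) holds. As in \cite{AW,vdD19}, we freeze coefficients. Choose points $t_j$ and a finite smooth partition of unity $\phi_j$ on $[0,1]$ such that $\|(T_t-T_{t_j})g(T_{t_j})\|\leq\frac12$ on the support of $\phi_j$. For $S_t:=\sum_j\phi_j(t)g(T_{t_j})$ we get
\[
 \re(T_tS_t)\geq\tfrac12-\sum\nolimits_j\phi_j(t)\varphi(T_{t_j}).
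\]
Hence $\lambda T$ and $\lambda^{-1}S$ satisfy (T2) for $\lambda>\|\dot S\|$.

(3) The hypothesis implies that $q(g(T_t))$ is constant. If $R$ is norm-$C^1$, then $v(T)=0$ and (1) applies. In the situation of (2), $\dot S_t=\sum_j\phi_j'(t)\big(g(T_{t_j})-g(T_0)\big)$ is a compact path on $[0,1]$. It can therefore be absorbed into the compact term of (T2), as in (1), for every $\lambda>0$.
\end{proof}

\begin{remark}[Comparison with earlier results]
Case (3) contains the paths with compact resolvents that are norm-continuous from a common domain to $X$. This is the setting of \cite{vdD19} for paths on an interval. Case (2) contains all norm-continuous paths of bounded operators, and hence the bounded transform of every Riesz-continuous path.

For a norm-$C^1$ path of bounded operators with $\|q(T_t)^{-1}\|\leq a$, case (1) allows every $\lambda>\frac12a^2\|\dot T\|$. The result of \cite{SS} for bounded potentials, which holds for general semifinite spectral triples, requires $\lambda>2a^2\|\dot T\|$.
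\end{remark}

\section{Examples}\label{sec:examples}

We take $(r,s)=(2,0)$ and $X=X'\otimes\C^2$, with generators $\sigma_1$ and $\sigma_3$ on $\C^2$. Write $\jmath:=-i\sigma_2$. The admissible operators are then the operators $T=D\otimes\jmath$ with $D$ Real, regular and self-adjoint on $X'$, and we describe each path by giving $D$.

We have $L_T=(1\otimes\sigma_3)(\partial+D\,\Gamma)$, where $\Gamma:=-\jmath\otimes\jmath$ is a self-adjoint unitary. Up to sign, $\Gamma$ is the product of the three generators of $\Cl_{2,1}$, so it distinguishes the two irreducible representations. For $A=\C$, the description of the index by Clifford modules \cite[\S3.5]{BCDR} thus identifies $\Index_{3,2}(L_T)$, up to sign, with the integer
\[
 \dim\Ker(\partial+D)-\dim\Ker(\partial-D).
\]

\subsection{The coupling constant}

\begin{example}\label{ex:rotation}
Choose $\nu_n\in(\frac\pi2,\pi)$ with $\nu_n\to\pi$, and put $m_n:=-\nu_n\cot\nu_n$ and $\omega_n:=\nu_n/\sin\nu_n$. Then $m_n>0$, $m_n\to\infty$, $\omega_n/m_n\to1$ and $\omega_n^2-m_n^2=\nu_n^2$. On $X'=\bigoplus_n\C^2$, let
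\[
 D_t:=\bigoplus\nolimits_n m_n\,e^{\omega_nt\jmath}\,\sigma_3\,e^{-\omega_nt\jmath}.
\]
These operators are invertible, have compact resolvents, and have a common domain because $|D_t|$ is constant. On the $n$-th summand, $\|\frac d{dt}D_t^{-1}\|=2\omega_n/m_n\to2$. So $D_t^{-1}$ and the resolvents are Lipschitz, and $v(T)\leq2$. In particular, $T$ satisfies \cite[Assumption 9.2]{BCDR}.

On the $n$-th summand and for $t\in[0,1]$, the substitution $u=e^{\omega_nt\jmath}w$ turns $u'+Du=0$ into $w'=-Mw$, where $M:=m_n\sigma_3+\omega_n\jmath$. Since $M^2=-\nu_n^2$, we have $e^{-M}=\cos\nu_n-\nu_n^{-1}\sin\nu_n\,M$. The lower right entry of this matrix is
\[
 \cos\nu_n+m_n\nu_n^{-1}\sin\nu_n=0 .
\]
So a solution starting in the negative eigenspace of $D_0$ arrives in the positive eigenspace of $D_1$. It decays exponentially at $\pm\infty$.

Each summand thus contributes to $\Ker L_T$, and no extension of $L_T$ is Fredholm. By Theorem \ref{thm:classes}(1), $v(T)=2$. Hence the condition $\lambda>v(T)/2$ cannot be relaxed to $\lambda\geq v(T)/2$.
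\end{example}

\subsection{Paths with the wrong index}

\begin{example}\label{ex:escape}
Let $X'=\ell^2$, with standard basis $\xi_1,\xi_2,\dots$. On the interval $I_n:=[1-2^{1-n},1-2^{-n}]$, let the real unit vector $x_t$ turn at constant speed through a quarter circle from $\xi_n$ to $\xi_{n+1}$. Let $N\xi_n=a_n\xi_n$, where either
\[
 \text{(a)}\quad a_n=2^n/n^2\qquad\text{or}\qquad\text{(b)}\quad a_n=1 .
\]
Put $y_t:=N^{1/2}x_t$ and $z_t:=N^{-1/2}x_t$, and define
\[
 D_t:=N-2\theta_{y_t,y_t}\quad(0\leq t<1),\qquad D_1:=N .
\]
All $D_t$ have domain $\Dom N$ and are invertible, with $D_t^{-1}=N^{-1}-2\theta_{z_t,z_t}$ for $t<1$. Since $z_t\to0$ weakly, the inverses are uniformly bounded and strongly continuous on $[0,1]$. So $T$ is a Fredholm path with spectral flow zero.

We claim that $\partial+\lambda D$ has index $1$ for every $\lambda>0$. The operators $D_tN^{-1}=ND_t^{-1}=1-2\theta_{y_t,z_t}$ are uniformly bounded, so the domain of $\partial\pm\lambda D$ is
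\[
 \mathcal W:=H^1(\R,\ell^2)\cap L^2(\R,\Dom N).
\]
Let $D'_t:=D_0$ for $t<0$ and $D'_t:=N$ for $t\geq0$. Then $\partial+\lambda D'\colon\mathcal W\to L^2(\R,\ell^2)$ is diagonal. It equals $\partial+\lambda a_1\operatorname{sgn}(t)$ in the direction $\xi_1$ and is invertible on the orthogonal complement, so its index is $1$.

The difference $D-D'$ is multiplication by $-2\theta_{y_t,y_t}$ on $[0,1)$. Its restriction to $[0,1-\eta]$ is compact on $\mathcal W$, by Rellich's lemma. For $u\in\mathcal W$ we have $\sup_t\|N^{1/2}u(t)\|^2\leq\|\partial u\|^2+\|Nu\|^2$, and therefore
\[
 \int_{1-\eta}^1\|\theta_{y_t,y_t}u(t)\|^2dt\leq\big(\|\partial u\|^2+\|Nu\|^2\big)\int_{1-\eta}^1\|y_t\|^2dt .
\]
The last integral tends to $0$ with $\eta$, since $\sum2^{-n}a_n<\infty$. So $D-D'$ is compact from $\mathcal W$ to $L^2$. It follows that $L_{\lambda T}$ is skew-adjoint and Fredholm, with index $\pm1$. Formula \eqref{eq:RS} thus fails for $\lambda T$, for every $\lambda>0$.

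In case (a), the resolvents are compact, $\|z_t\|\to0$, and $\|\frac d{dt}D_t^{-1}\|=O(n^2)$ on $I_n$. This derivative lies in $L^p[0,1]$ for every $p<\infty$. So $D_t^{-1}$ and the resolvents are H\"older-continuous of every order below $1$. Hence \cite[Assumption 9.2]{BCDR} holds, and the Lipschitz condition in Theorem \ref{thm:classes}(1) cannot be weakened to a H\"older condition.

Case (b) shows that both operations in Theorem \ref{thm:main} are needed. Adding a constant invertible summand to $T$ only adds an invertible summand to $L_{\lambda T}$. A gauge transformation of $X$ only replaces $x_t$ by another continuous path of unit vectors on $[0,1)$. Since $N=1$, the computation above applies to any such path, with its initial vector in place of $\xi_1$. In both cases the index stays $\pm1$.
\end{example}

\subsection{A path without locally trivialising families}

\begin{example}\label{ex:sphere}
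Let $\Omega$ be the open unit ball in $\R^3$, and let $A=C_0(\Omega)$ and $X'=C_0(\Omega,\C^3\oplus\ell^2)$, with pointwise complex conjugation. For $p\in\overline\Omega$, put $b(p):=|p|^2-pp^{\mathsf T}\in M_3(\R)$. On the boundary $S^2$, this is the projection onto the tangent plane. With $D_t$ from Example \ref{ex:escape}(a), the operators
\[
 \widehat D_t:=(1-2b)\oplus D_t
\]
form a gap-continuous path of Fredholm operators on $X'$ with constant domain.

The compact operators on $X'$ are $C_0(\Omega,\mathcal K)$, where $\mathcal K=\mathcal K(\C^3\oplus\ell^2)$. By Lemma \ref{lem:lift}, for $j=0,1$ the operator $\widehat D_j$ has a trivialising operator if and only if there is a Real projection in $C(\overline\Omega,\mathcal K)$ whose restriction to $S^2$ is
\[
 b\oplus\theta_{\xi_1,\xi_1}\quad(j=0),\qquad b\oplus0\quad(j=1).
\]
For $j=1$ there is none, because the non-trivial real bundle $TS^2$ does not extend over the ball. For $j=0$, the boundary bundle $TS^2\oplus\R$ is trivial. An orthonormal frame for it is a map from $S^2$ to the Stiefel manifold of $3$-frames in $\R^6$. This manifold is $2$-connected, so the frame extends over $\overline\Omega$ and gives the required projection.

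Thus $\widehat D_0+K$ is invertible for some Real self-adjoint compact $K$. Follow the straight line from $\widehat D_0+K$ to $\widehat D_0$, then follow $\widehat D_t$ to $\widehat D_1$, and return by the same route. This is a gap-continuous Fredholm path passing through an operator with no trivialising operator. So Riesz-continuity cannot be replaced by gap-continuity in Theorem \ref{thm:triv}(2), and the summand $J$ is needed in Theorem \ref{thm:triv}(1).
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AM} A. Abbondandolo and P. Majer, \emph{Ordinary differential operators in Hilbert spaces and Fredholm pairs}, Math. Z. 243 (2003), 525--562.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

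\bibitem{AW} S. Azzali and C. Wahl, \emph{Spectral flow, index and the signature operator}, J. Topol. Anal. 3 (2011), 37--67.

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BCDR} C. Bourne, A. Carey, K. van den Dungen and A. Rennie, \emph{Analytic index theory and spectral flow in real Hilbert $C^*$-modules}, arXiv:2606.31322 (version of June 2026).

\bibitem{BCLR} C. Bourne, A. L. Carey, M. Lesch and A. Rennie, \emph{The $KO$-valued spectral flow for skew-adjoint Fredholm operators}, arXiv:1907.04981.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{vdD19} K. van den Dungen, \emph{The index of generalised Dirac--Schr\"odinger operators}, arXiv:1710.09206.

\bibitem{vdD23} K. van den Dungen, \emph{Generalised Dirac--Schr\"odinger operators and the Callias Theorem}, arXiv:2312.17600.

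\bibitem{vdD24} K. van den Dungen, \emph{Dirac--Schr\"odinger operators, index theory, and spectral flow}, arXiv:2407.02993.

\bibitem{Fri} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.

\bibitem{FK} O. F\"urst and J. Kevo, \emph{Trace, Witten index, and generalized spectral flow for Robbin--Salamon-type operators with unbounded perturbations}, arXiv:2612.13868.

\bibitem{KL} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. 248 (2013), 495--530.

\bibitem{Kas1} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980), 133--150.

\bibitem{Kas2} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR Izv. 16 (1981), 513--572.

\bibitem{KT} T. Kato and H. Tanabe, \emph{On the abstract evolution equation}, Osaka Math. J. 14 (1962), 107--133.

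\bibitem{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997), 17--34.

\bibitem{Lance} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem{LP} E. Leichtnam and P. Piazza, \emph{Dirac index classes and the noncommutative spectral flow}, J. Funct. Anal. 200 (2003), 348--400.

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{NSW} P. W. Ng, A. Sutradhar and C. Wang, \emph{On spectral flow for operator algebras}, arXiv:2312.12061.

\bibitem{Pro} M. Prokhorova, \emph{From graph to Riesz continuity}, arXiv:2202.03337.

\bibitem{RS} J. Robbin and D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995), 1--33.

\bibitem{SW} D. Salamon and K. Wehrheim, \emph{Instanton Floer homology with Lagrangian boundary conditions}, Geom. Topol. 12 (2008), 747--918.

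\bibitem{SS} H. Schulz-Baldes and T. Stoiber, \emph{Callias-type operators associated to spectral triples}, arXiv:2108.06368.

\bibitem{Wahl} C. Wahl, \emph{On the noncommutative spectral flow}, J. Ramanujan Math. Soc. 22 (2007), 135--187.

\end{thebibliography}

\end{document}
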